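\documentclass[12pt,a4paper,aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\M}{\mathcal{M}}
\numberwithin{equation}{section}

\begin{document}

\title{Particle propagation in a gas of static spacetime defects at arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study waves in a random gas of static orientable defects without assuming that the gas is dilute. We obtain the exact long-wavelength dispersion relations of scalars and photons for arbitrary topology, density and correlations, and prove that there is no birefringence in this limit. For defects with antipodal identification and volume fraction $f$, the photon speed is at most $1-f$ and the scalar speed is at least $1/(1-f)$. The two speeds can nevertheless be made equal, at any density, by changing only the metric of the defects. In the dilute gas we correct the published quadratic coefficients, determine the quartic ones and show that fermions are also affected.
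\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The idea that space has a complicated topology at very short distances goes back to Wheeler \cite{Wheeler} and Hawking \cite{Hawking}. A classical version of this spacetime foam, in which wave propagation can be calculated, was proposed by Bernadotte and Klinkhamer \cite{BK}. In their basic model, labeled $\tau=1$, balls of radius $b$ and number density $\rho_f$ are removed from flat space and antipodal points of each boundary are identified. They reported the photon dispersion relation $\omega^2=(1-2\pi\rho_fb^3)p^2+(\pi/5)\rho_fb^5p^4$, no leading-order effect on scalars or fermions, and birefringence in anisotropic gases of wormholes. Scalar waves around one defect were analyzed in \cite{KS}. Queiruga \cite{Q} treated the gas by means of Green functions and obtained $\omega^2=(1-\rho_fb^3)p^2$ for both scalars and photons. He concluded that at this order a photon cannot distinguish a $\tau=1$ defect from a conducting sphere ($\tau=0$), and left the coefficient $\alpha^\tau$ of the next term, $\alpha^\tau\rho_fb^5p^4$, undetermined.

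These dispersion relations are obtained by adding the contributions of independent defects. Their main application, however, is to exclude a foam in which the size of the defects is comparable to their separation \cite{BK,Q,K23}, and in such a foam the approximation does not apply. The purpose of this work is to remove it. We will find that, for any stationary and ergodic gas of the kind defined in Sec.~\ref{def}, long waves obey
\be
\omega_\gamma^2=\frac{\vec p\cdot\epsilon\,\vec p}{\det\epsilon},\qquad
\omega_s^2=\frac{\vec p\cdot\sigma\,\vec p}{\nu},\label{main}
\ee
for photons and scalars respectively. Here $\nu$ is the volume of the foam per unit Euclidean volume, and the matrices $\epsilon\le\sigma$ are the minima of one energy functional over closed and over exact one-forms. For the $\tau=1$ gas we will bound them from both sides at every density. The bounds meet in the dilute limit, where the photon coefficient turns out to be $1-8\pi\rho_fb^3$. The boundary condition for the magnetic field used in \cite{BK,Q} has to be corrected, as we explain below.

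Our methods come from the theory of composite materials. A static metric acts on light as a medium with equal permittivity and permeability \cite{Pleb}, and the homogenization of random media in $\mathbb{R}^3$, including the Maxwell equations, is well understood \cite{JKO,NVW}. We borrow from it the method of correctors, which has to be adapted because here the topology of space is itself random. For scalars on periodic manifolds the matrix $\sigma$ is known from the Albanese metric \cite{Kotani}. The Maxwell equations on copies of $\mathbb{R}^3$ joined by many thin tubes were homogenized in \cite{KP}, in a different regime where an effective charge density appears. Our trial fields are modeled on the coated spheres of Hashin and Shtrikman \cite{HS}.

The plan of the paper is the following. Sec.~\ref{def} introduces the manifolds and the field equations. In Sec.~\ref{waves} we prove (\ref{main}). In Sec.~\ref{tauone} we specialize to the $\tau=1$ gas, and in Sec.~\ref{lorentz} we examine the breaking and restoration of Lorentz symmetry. Sec.~\ref{quartic} treats quartic terms and fermions, at first order in the density only. Sec.~\ref{sum} contains the discussion. Two technical proofs and some expansions are given in the appendices.

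\section{Defect manifolds}
\label{def}

Our spacetimes are products $\M_4=\mathbb{R}\times\M$, where $\M$ is a complete oriented three-manifold with a Lipschitz Riemannian metric. We regard the electric and magnetic fields as one-forms on $\M$ and set $\Psi=E+iB$. For a massless, minimally coupled scalar $\Phi$ we set $\Pi=\pa_t\Phi$ and $Q=d\Phi$. The field equations are
\bea
i\pa_t\Psi&=&{*d}\Psi,\qquad\quad d{*\Psi}=0,\label{max}\\
\pa_t\Pi&=&{*d}{*Q},\qquad \pa_tQ=d\Pi.\label{kg}
\eea
Derivatives are taken in the weak sense. On a complete manifold the smooth forms of compact support are dense in the domain of $d$ in $L^2$, so integration by parts produces no boundary terms. Both evolutions are therefore unitary in the $L^2$ norm $\Vert\cdot\Vert$.

\subsection{The $\tau=1$ defect}

Consider the manifold $(\mathbb{R}\times\mathbb{S}^2)/\{(y,\hat n)\cong(-y,-\hat n)\}$ with the metric
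\be
ds^2=dy^2+r(y)^2d\Omega^2,\qquad r(y)=b+\max(\vert y\vert-\ell,0).\label{metric}
\ee
For $\ell=0$ this is the $\tau=1$ defect \cite{BK,KS}. For $\ell>0$, which we will need in Sec.~\ref{lorentz}, a cylindrical neck is inserted before the identification is made. The identification reverses the orientation of both factors, so the quotient is orientable.

Let $\ell=0$. The exterior derivative of a form has no delta function on the defect surface exactly when its pull-back to the sphere $r=b$ is invariant under $\vec x\to-\vec x$. Applying this to $\Phi$, $*Q$, $\Psi$ and $*\Psi$, we find on that sphere
\be
\Phi,\ \ \hat n\times\vec E,\ \ \hat n\times\vec B\ \ \text{even};\qquad
\pa_r\Phi,\ \ \hat n\cdot\vec E,\ \ \hat n\cdot\vec B\ \ \text{odd}.\label{bc}
\ee
The second group says that a flux which enters at $\vec x$ leaves at $-\vec x$.

These conditions differ from those used before in two ways. The scalar Green function of \cite{Q} leaves the even partial waves unscattered and does not satisfy the condition on $\pa_r\Phi$. For the photon, Eq.~(2.11) of \cite{BK} and the conditions of \cite{Q} agree with (\ref{bc}) for $\vec E$, but assign the opposite parities to $\vec B$. That choice conflicts with the Maxwell equations, which give on the sphere
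\be
\pa_t(\hat n\cdot\vec B)=\nabla_S\cdot(\hat n\times\vec E),\qquad
\pa_t(\hat n\cdot\vec E)=-\nabla_S\cdot(\hat n\times\vec B).
\ee
The surface divergence $\nabla_S\cdot$ reverses parity. If $\hat n\times\vec B$ were odd, then $\hat n\cdot\vec E$ would be both even and odd at any nonzero frequency, hence zero. An electric dipole wave has odd $\hat n\times\vec E$, which must vanish too. Its radial function would then vanish at $r=b$ together with its derivative, and therefore everywhere. Since a plane wave has an incoming electric dipole component, the scattering problem would have no solution.

\subsection{The gas}

A \emph{model defect} is a compact connected oriented three-manifold consisting of a flat shell $r_0\le\vert\vec x\vert\le1$ and a core attached along $\vert\vec x\vert=r_0$. Its only boundary is the unit sphere. The topology and metric of the core are otherwise arbitrary. Examples are the region $r\le R$ of (\ref{metric}), with any $R>b$, and a region containing both mouths of an orientable wormhole.

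We fix finitely many models and take a locally finite family of disjoint closed balls in $\mathbb{R}^3$, with centers $\vec x_n$ and uniformly bounded radii $R_n$. The manifold $\M$ is obtained by replacing each ball with a rotated and rescaled model $N_n$. Our only statistical assumption is that the random family of positions, sizes, orientations and types is stationary and ergodic under translations. This includes the Poisson gas with overlapping defects deleted, dense packings, and lattices with a random origin.

To compare fields on $\M$ and on $\mathbb{R}^3$, choose $r_0<r_1<r_2<1$ in each model. Let $F:\M\to\mathbb{R}^3$ be a smooth map, the same in all copies of a model, which sends the core of $N_n$ and the part $\vert\vec x\vert\le r_2$ of its shell to $\vec x_n$, and which is the identity near $\pa N_n$ and outside the defects. It has degree one and a uniformly bounded differential. A function $\varphi$ on $\mathbb{R}^3$ will be identified with the function $\varphi\circ F$ on $\M$.

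The long-wavelength limit is taken by multiplying all lengths in the foam by $\delta\to0$, with the wave packet held fixed. We call the rescaled manifold $\M_\delta$. Ratios such as $\rho_fb^3$ do not change. A $k$-form is carried to $\M_\delta$ with a factor $\delta^k$, which preserves its pointwise norm, and we keep the same symbol for it and for $F$.

\section{Long waves in nontrivial spacetime}
\label{waves}

A random form on $\M$ is called stationary if a translation of the gas translates the form. The average of a stationary three-form $w$ is $\langle w\rangle=\mathbb{E}\int_\M\varphi\,w$, where $\mathbb{E}$ is the expectation and $\varphi$ is any test function on $\mathbb{R}^3$ with unit integral. If $\langle\vert w\vert\rangle<\infty$, the ergodic theorem \cite{DVJ} states that almost surely, for all continuous $\varphi$ of compact support,
\be
\lim_{\delta\to0}\int_{\M_\delta}\varphi\,w=\langle w\rangle\int d^3x\,\varphi.\label{erg}
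\ee
The real stationary $k$-forms with $\langle w\wedge *w\rangle<\infty$ form a Hilbert space. The \emph{mean} of such a form is the constant form $\bar w$ on $\mathbb{R}^3$ defined by
\be
\bar w\wedge\eta=\langle w\wedge F^*\eta\rangle\,d^3x\label{mean}
\ee
for all constant $(3-k)$-forms $\eta$. The map $w\mapsto\bar w$ is bounded, and $F^*\xi$ has mean $\xi$ for constant $\xi$.

The closed one-forms and the exact one-forms are closed subspaces, and both contain $F^*dx^i$. (The potential of an exact form need not be stationary.) There is therefore a unique closed form $e^i$, and a unique exact form $u^i$, of least norm with mean $dx^i$. We define
\be
\epsilon_{ij}=\langle e^i\wedge *e^j\rangle,\qquad
\sigma_{ij}=\langle u^i\wedge *u^j\rangle,\qquad \nu=\langle *1\rangle.\label{tensors}
\ee
The minimizers depend linearly on the prescribed mean, so $0<\epsilon\le\sigma$ as matrices. If every defect has vanishing first Betti number, then $H^1(\M,\mathbb{R})=0$ by the Mayer--Vietoris sequence. The two subspaces then coincide, and
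\be
b_1(N_n)=0\ \text{ for all } n\quad\Longrightarrow\quad\epsilon=\sigma.\label{betti}
\ee

We need two facts, which are proved in Appendices \ref{a1} and \ref{a2}.

1. The two-forms $*u^i$ and $*e^i$ are closed, with means $\sigma_{ij}{*dx^j}$ and $\epsilon_{ij}{*dx^j}$. Moreover, $*e^i$ is exact.

2. Let $w$ be a closed form of degree $1$, $2$ or $3$ in our Hilbert space. Almost surely, over any fixed ball $U\subset\mathbb{R}^3$, we can write on $\M_\delta$
\be
w=F^*\bar w+h+dv,\qquad \lim_{\delta\to0}\Vert v\Vert_{L^2(F^{-1}U)}=0.\label{dec}
\ee
Here $h$ is closed and supported in the regions which $F$ collapses to points. If $w$ is exact on every $N_n$, we can take $h=0$.

Note that $\varphi h$ is closed for every smooth function $\varphi$ on $\mathbb{R}^3$, because $\varphi$ is constant on each collapsed region. In what follows we fix a time $T$, and $o(1)$ denotes a form whose $L^2(\M_\delta)$ norm tends to zero uniformly for $\vert t\vert\le T$.

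\subsection{Photons}

Let $\psi=\psi_idx^i$ be a smooth solution on $\mathbb{R}^3$, with compactly supported initial data, of
\be
i\epsilon\,\pa_t\vec\psi=\nabla\times\vec\psi,\qquad\nabla\cdot\epsilon\vec\psi=0.\label{effmax}
\ee
For $\vert t\vert\le T$ its support stays inside some ball $U$. The two facts above give
\be
e^i=F^*dx^i+h^i+d\chi^i,\qquad *e^i=\epsilon_{ij}F^*({*dx^j})+da^i,
\ee
with $\chi^i,a^i=o(1)$ over $U$. Consider the one-form
\be
\tilde\Psi=F^*\psi+\psi_ih^i+d(\psi_i\chi^i)+i\dot\psi_ia^i
=\psi_ie^i+\chi^id\psi_i+i\dot\psi_ia^i.
\ee
The second expression shows that $\tilde\Psi=\psi_ie^i+o(1)$ and $\pa_t\tilde\Psi=\dot\psi_ie^i+o(1)$. In the first expression the two middle terms are closed, so (\ref{effmax}) gives
\be
d\tilde\Psi=i\dot\psi_i\left(\epsilon_{ij}F^*({*dx^j})+da^i\right)+i\,d\dot\psi_i\wedge a^i
=i\dot\psi_i\,{*e^i}+o(1).
\ee
Hence $(i\pa_t-{*d})\tilde\Psi=o(1)$. For an exact solution $\Psi$ of (\ref{max}) on $\M_\delta$, unitarity implies
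\be
\Vert\Psi(t)-\tilde\Psi(t)\Vert\le\Vert\Psi(0)-\tilde\Psi(0)\Vert+T\sup_{\vert t'\vert\le T}\Vert(i\pa_t-{*d})\tilde\Psi(t')\Vert.\label{duh}
\ee
We have thus proved that, \emph{for almost every gas, exact solutions which satisfy}
\be
\Psi=\psi_ie^i+o(1)\label{resph}
\ee
\emph{at $t=0$ satisfy it for all $\vert t\vert\le T$, with $\psi$ evolving according to (\ref{effmax}).}

Such solutions exist. At $t=0$ write $\epsilon_{ij}\psi_i{*dx^j}=d\theta$ with $\theta$ supported in $U$. Then $\Psi(0)={*d}(F^*\theta+\psi_ia^i)$ satisfies (\ref{resph}) and obeys the constraint in (\ref{max}) exactly. By (\ref{erg}), $\Vert\psi_ie^i\Vert^2\to\int d^3x\,\psi_i^*\epsilon_{ij}\psi_j$, so the remainder in (\ref{resph}) carries a vanishing fraction of the energy.

For a plane wave, (\ref{effmax}) reads $\omega\epsilon\vec\psi=i\vec p\times\vec\psi$. The identity
\be
\epsilon^{-1/2}\left(\vec p\times\epsilon^{-1/2}\vec z\,\right)=(\det\epsilon)^{-1/2}\,(\epsilon^{1/2}\vec p\,)\times\vec z
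\ee
shows that the two transverse modes have $\omega=\pm\omega_\gamma$, with $\omega_\gamma$ given by (\ref{main}). The positive and negative frequency parts of $\Psi$ are the two helicities, so both have the same dispersion relation. In particular, the quadratic term shows no birefringence even for a gas of aligned orientable wormholes.

\subsection{Scalar particles}

Now let $\phi$ be a smooth solution, with compactly supported initial data, of
\be
\nu\,\ddot\phi=\sigma_{ij}\phi_{,ij}.\label{effkg}
\ee
We apply (\ref{dec}) to $u^i$, to $*u^i$ and to the volume form, which is exact on each $N_n$ because $N_n$ has a boundary. With new forms $h^i$ and $\chi^i,a^i,m=o(1)$, we get
\be
u^i=F^*dx^i+d\chi^i,\quad *u^i=\sigma_{ij}F^*({*dx^j})+h^i+da^i,\quad *1=\nu F^*d^3x+dm.
\ee
We define
\bea
\tilde\Phi&=&\phi+\phi_{,i}\chi^i,\qquad\tilde\Pi=\pa_t\tilde\Phi,\\
*\tilde Q&=&F^*(\sigma_{ij}\phi_{,i}{*dx^j})+\phi_{,i}h^i+d(\phi_{,i}a^i)+\ddot\phi\,m.
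\eea
Both $d\tilde\Phi$ and $\tilde Q$ equal $\phi_{,i}u^i+o(1)$, and the same holds after a time derivative. Therefore $\pa_t\tilde Q-d\tilde\Pi=o(1)$. From (\ref{effkg}),
\be
d{*\tilde Q}=\ddot\phi\,(\nu F^*d^3x+dm)+d\ddot\phi\wedge m=\ddot\phi\,{*1}+o(1),
\ee
so that $\pa_t\tilde\Pi-{*d}{*\tilde Q}=o(1)$ as well. The analogue of (\ref{duh}) for the system (\ref{kg}) now shows that, \emph{for almost every gas, exact solutions which satisfy}
\be
\pa_t\Phi=\dot\phi+o(1),\qquad d\Phi=\phi_{,i}u^i+o(1)
\ee
\emph{at $t=0$ do so for all $\vert t\vert\le T$.} The initial data of $\tilde\Phi$ provide such solutions. The plane waves of (\ref{effkg}) give the second relation in (\ref{main}). No mass is generated for either field, at any density.

\section{Dispersion relations: $\M_4^{(\tau=1)}$ gas}
\label{tauone}

We now take a gas of the defects (\ref{metric}). Each $N_n$ is $\mathbb{R}P^3$ minus a ball, so (\ref{betti}) applies and
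\be
\epsilon=\sigma,\qquad\nu=1-f+\frac{3f\ell}{b},\qquad f=\frac{4\pi}{3}\rho_fb^3.\label{nu}
\ee
It remains to estimate $\sigma$. For one defect at the origin and a unit vector $\vec\xi$, consider
\be
W=\left(1-\frac{gb^3}{r^3}\right)\vec\xi\cdot\vec x,\qquad
g=\frac{\lambda-1}{\lambda+2},\qquad\lambda=\sqrt2\coth\frac{\sqrt2\,\ell}{b}.\label{W}
\ee
We extend $W$ continuously into the neck as a multiple of $\sinh(\sqrt2y/b)\,\vec\xi\cdot\hat n$, which is harmonic and respects the identification. At $y=\ell$ the logarithmic derivative equals $\lambda/b$ on both sides, so $W$ is harmonic everywhere. For $\ell=0$ we have $g=1$, and $W$ satisfies (\ref{bc}).

Surround the defects by disjoint concentric balls with bounded radii $D_n\ge R$, chosen by any translation-invariant rule, and let $q_n=(b/D_n)^3<1$. The choice $D_n=R$ is always possible. We denote an average over the defects by $[\,\cdot\,]$.

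For the upper bound, take the potential equal to $\vec\xi\cdot\vec x$ outside these balls and to $\vec\xi\cdot\vec x_n+W/(1-gq_n)$ in the $n$th ball, with $W$ centered at $\vec x_n$. It is continuous and its differential is stationary. It differs from $\vec\xi\cdot F$ by functions which vanish on the boundaries of the balls, so by Stokes' theorem its differential has mean $\xi$. By Green's formula its energy in one ball is
\be
\frac{4\pi D_n^3}{3}\,\frac{1+2gq_n}{1-gq_n}=\frac{4\pi D_n^3}{3}+\frac{4\pi gb^3}{1-gq_n}.\label{up}
\ee
The resulting average energy density is an upper bound for $\vec\xi\cdot\sigma\vec\xi$.

For the lower bound, take the two-form $J$ equal to $*\xi$ outside the balls and to ${*dW}/(1+2gq_n)$ inside. Its normal flux is continuous, so it is closed, and by Stokes' theorem its mean is $*\xi$. Its energy in one ball is
\be
\frac{4\pi D_n^3}{3}\,\frac{1-gq_n}{1+2gq_n}=\frac{4\pi D_n^3}{3}-\frac{4\pi gb^3}{1+2gq_n}.\label{low}
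\ee
Now $u^i=F^*dx^i+d\chi^i$, and $\int\varphi\,d\chi^i\wedge J=-\int\chi^id\varphi\wedge J$ tends to zero as $\delta\to0$. By (\ref{erg}) this implies $\langle u^i\wedge J\rangle=\xi_i$. The Cauchy--Schwarz inequality then gives $1\le(\vec\xi\cdot\sigma\vec\xi\,)\langle J\wedge *J\rangle$. Summing (\ref{up}) and (\ref{low}) over the defects, we arrive at the matrix inequalities
\be
\left(1-\left[\frac{3gf}{1+2gq}\right]\right)^{-1}\le\sigma\le1+\left[\frac{3gf}{1-gq}\right].\label{bounds}
\ee

\subsection{Arbitrary density}

Let $\ell=0$. Since $q<1$, every eigenvalue of $\sigma$ exceeds $1/(1-f)$. Each eigenvalue of $\sigma/\det\sigma$ is the inverse of a product of two eigenvalues of $\sigma$. From (\ref{main}) and (\ref{nu}) we obtain
\be
\omega_\gamma\le(1-f)\,\vert\vec p\,\vert,\qquad\omega_s\ge\frac{\vert\vec p\,\vert}{1-f}.\label{speeds}
\ee
These inequalities hold in every direction, at every density and for every arrangement. Multiple scattering can therefore never cancel the effect of the defects. A scalar speed above one does not violate causality, since distances are measured in $\mathbb{R}^3$ and the identifications are shortcuts.

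The derivation of (\ref{bounds}) also holds for defects of different sizes, if the average is weighted by $b_n^3$. In that setting the bounds are sharp at every $f$. If the balls have a common value of $q$ and their packing fraction $f/q$ tends to one, as in \cite{HS}, both sides tend to $(1+2f)/(1-f)$. The photon speed then tends to $(1-f)/(1+2f)$.

\subsection{Dilute Poisson gas}

Take a Poisson process of small density $\rho_0$ and delete every point which has another one within a distance $2R$, where $R/b>1$ is fixed. Then $\rho_f=\rho_0\exp(-32\pi\rho_0R^3/3)$. For a surviving point, the distance $d_n$ to the nearest point of the original process has probability density at most $4\pi\rho_0d^2$ on $d>2R$. Choosing $D_n=\min(d_n/2,\rho_0^{-1/3})$, we get
\be
[q]\le\rho_0b^3+32\pi\rho_0b^3\log\frac{1}{\rho_0^{1/3}R}=\mathcal{O}(f\log f).
\ee
Since also $q\le(b/R)^3<1$, the bounds (\ref{bounds}) give $\sigma=1+3f+\mathcal{O}(f^2\log f)$ for $\ell=0$. This is the counterpart of the Clausius--Mossotti formula, proved for dielectric inclusions in \cite{DG}. Up to relative errors of order $f^2\log f$,
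\be
\omega_\gamma^2=\left(1-8\pi\rho_fb^3\right)p^2,\qquad
\omega_s^2=\left(1+\frac{16\pi}{3}\rho_fb^3\right)p^2.\label{dilute}
\ee

\section{Gas of defects and Lorentz symmetry}
\label{lorentz}

The light cone of a single field can be brought to standard form by a linear change of coordinates, so only differences between cones are observable. Suppose that all defects have $b_1=0$. This allows any mixture of $\mathbb{R}P^3$, lens spaces and other rational homology spheres, with any shapes and alignments. By (\ref{main}) and (\ref{betti}), the ratio $\omega_\gamma/\omega_s$ is independent of the direction, however anisotropic the gas may be. In coordinates where the scalar has unit speed, only the isotropic one among the nineteen CPT-even photon coefficients of the Standard-Model Extension (SME) \cite{KM} can be nonzero. It is given exactly by
\be
\frac{1-\tilde\kappa^{(s)}_{\text{tr}}}{1+\tilde\kappa^{(s)}_{\text{tr}}}=\frac{\nu}{\det\sigma},\label{kappa}
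\ee
where the superscript recalls that the scalar is the reference. For the $\tau=1$ gas, (\ref{speeds}) bounds the right-hand side by $(1-f)^4\le(1-f)/(1+f)$. Therefore
\be
\tilde\kappa^{(s)}_{\text{tr}}\ge f\label{kf}
\ee
at all densities, while $\tilde\kappa^{(s)}_{\text{tr}}\simeq5f$ in the dilute Poisson gas.

It was suggested in \cite{K23} that only the topology of the defects matters for the dispersion relations. We can test this by fixing the positions of the defects, with any $f>0$, and varying the neck length $\ell$. Stretching the necks from $\ell>0$ to $\ell'>\ell$ preserves exactness and means, and changes the energy of a one-form by at most a factor $\ell'/\ell$ in either direction. Hence $\sigma$ is continuous in $\ell$.

At $\ell=b/3$ we have $\nu=1$, whereas $\sigma>1$ by (\ref{bounds}). At $\ell=4b/3$ we have $\nu=1+3f$ and $\lambda<3/2$. Since $3g/(1-g)=\lambda-1$, the upper bound in (\ref{bounds}) gives
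\be
\det\sigma\le\left(1+\frac f2\right)^3<1+3f.
\ee
Thus $\nu-\det\sigma$ changes sign, and \emph{for every arrangement of the defects there is a length $\ell_*\in(b/3,4b/3)$ at which the scalar and photon cones coincide exactly.} The long-wavelength propagation of these two fields is then Lorentz invariant, although the foam can be dense and has the topology of the $\tau=1$ gas.

\section{Quartic terms and fermions}
\label{quartic}

In this section we return to $\ell=0$ and to the approximation of independent defects used in \cite{BK,Q}. At first order in the density, the dispersion relation and attenuation length in an uncorrelated gas follow from the forward amplitude $\mathcal{A}$ of one defect \cite{Foldy}:
\be
\omega^2=p^2-4\pi\rho_f\,\text{Re}\,\mathcal{A}(p),\qquad
L^{-1}=\frac{4\pi\rho_f}{p}\,\text{Im}\,\mathcal{A}(p).\label{foldy}
\ee
When helicity is conserved, $p\mathcal{A}=\sum_j(2j+1)e^{i\vartheta_j}\sin\vartheta_j$, where $j$ is the total angular momentum. The phase shifts $\vartheta_j$ can be found exactly. We write the radial functions in terms of spherical Bessel functions as $z_l=j_l\cos\vartheta-y_l\sin\vartheta$, and set $x=pb$. The necessary expansions are listed in Appendix \ref{a3}.

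\subsection{Scalars and photons}

For $\Phi=z_l(pr)Y_l^m$, the conditions (\ref{bc}) require $z_l(x)=0$ for odd $l$, as in \cite{KS,Q}, and $z_l'(x)=0$ for even $l$. This gives
\be
p\mathcal{A}_s=-\frac43x^3+\frac{118}{135}x^5+\mathcal{O}(x^6).
\ee
The photon modes of definite helicity are $\vec V\pm p^{-1}\nabla\times\vec V$, with $\vec V=z_l(pr)\,\vec x\times\nabla Y_l^m$. On the sphere, $\hat n\times\vec V\propto z_l\nabla Y_l^m$ has parity $(-1)^{l+1}$, while $\hat n\times(\nabla\times\vec V)\propto(xz_l)'\,\hat n\times\nabla Y_l^m$ has parity $(-1)^l$. The odd one must vanish. For both helicities,
\be
\tan\vartheta_l=\frac{(xj_l)'}{(xy_l)'}\quad(l\text{ odd}),\qquad
\tan\vartheta_l=\frac{j_l}{y_l}\quad(l\text{ even}),\label{phase}
\ee
and therefore
\be
p\mathcal{A}_\gamma=2x^3+\frac{22}{45}x^5+\mathcal{O}(x^6).
\ee
Inserting the amplitudes in (\ref{foldy}) we obtain
\bea
\omega_s^2&=&\left(1+\frac{16\pi}{3}\rho_fb^3\right)p^2-\frac{472\pi}{135}\rho_fb^5p^4+\dots,\\
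\omega_\gamma^2&=&\left(1-8\pi\rho_fb^3\right)p^2-\frac{88\pi}{45}\rho_fb^5p^4+\dots.\label{ph4}
\eea
The quadratic terms agree with (\ref{dilute}), which was derived by an independent method. The coefficient left open in \cite{Q} is $\alpha^{\tau=1}=-88\pi/45$, opposite in sign to the value in \cite{BK}.

For comparison, the $\tau=0$ defect is the classical conducting sphere \cite{Mie}. Both phase shifts in (\ref{phase}) then occur for every $l$, each with weight $1/2$, so that $p\mathcal{A}=x^3/2+113x^5/180+\dots$. The quadratic coefficient is $1-2\pi\rho_fb^3$ and $\alpha^{\tau=0}=-113\pi/45$. The photon thus distinguishes the two topologies already at leading order, by a factor of four.

\subsection{Fermions}

Consider a Weyl spinor, $-i\vec\Sigma\cdot\nabla\Xi=p\,\Xi$, where $\vec\Sigma$ are the Pauli matrices. A Cartesian frame carried through the defect at $\vec x$ emerges at $-\vec x$ rotated by $\pi$ about $\hat n$. The two lifts of this rotation give the two spin structures of the defect,
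\be
\Xi(-\vec x)=is\,(\vec\Sigma\cdot\hat n)\,\Xi(\vec x),\qquad s=\pm1.\label{spin}
\ee
The modes with $j=l+1/2$ are $\Xi=(z_l+iz_{l+1}\vec\Sigma\cdot\hat n)\,\Omega_{jlm}$, where the spinor harmonic $\Omega_{jlm}$ has parity $(-1)^l$. Condition (\ref{spin}) becomes $z_l+(-1)^ls\,z_{l+1}=0$, that is,
\be
\tan\vartheta_j=\frac{j_l+(-1)^ls\,j_{l+1}}{y_l+(-1)^ls\,y_{l+1}}.\label{phasef}
\ee
The amplitude is
\be
p\mathcal{A}_F=-2sx^2+\frac43x^3+\left(\frac{4s}{9}+2i\right)x^4+\mathcal{O}(x^5).
\ee
If $[s]$ is the average sign in the gas, (\ref{foldy}) gives
\bea
\omega_F^2&=&8\pi[s]\rho_fb^2p+\left(1-\frac{16\pi}{3}\rho_fb^3\right)p^2+\dots,\label{fer}\\
L_F^{-1}&=&8\pi\rho_fb^4p^2+\dots.\label{att}
\eea
For the opposite chirality $s$ is replaced by $-s$. The first term in (\ref{fer}) is therefore a chirality-dependent energy shift, and it disappears when both spin structures are equally frequent. The change of speed and the attenuation do not depend on the signs.

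\section{Summary and discussion}
\label{sum}

We have determined the long-wavelength propagation of scalars and photons in a gas of static orientable defects, with no expansion in the density. The result (\ref{main}) shows that neither field acquires a mass and that there is no birefringence. If the defects have $b_1=0$, the Lorentz violation in this sector reduces to the single number (\ref{kappa}). For the $\tau=1$ gas this number is at least the volume fraction. The large Lorentz violation of a single-scale $\tau=1$ foam, previously inferred by extrapolating dilute formulas, is thereby proved. It is not a consequence of topology alone, since a neck of suitable length removes it.

In the dilute $\tau=1$ gas with $[s]=0$, the speeds of scalars, fermions and photons are
\be
c_s=1+2f,\qquad c_F=1-2f,\qquad c_\gamma=1-3f.
\ee
Experiments compare photons with fermions, so the measured coefficient is $\tilde\kappa_{\text{tr}}\simeq f$. The air-shower limit $\tilde\kappa_{\text{tr}}<3\times10^{-20}$ \cite{DNR} then requires a separation $l_f=\rho_f^{-1/3}\gtrsim5\times10^6\,b$, close to the earlier estimates \cite{Q,K23}.

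The attenuation (\ref{att}) is more restrictive, because the fermion cross section is of order $b^4p^2$, against $b^6p^4$ for photons. IceCube has reported evidence for TeV neutrinos from the direction of NGC 1068 \cite{IC}. Requiring $L_F=1/(6fbp^2)\gtrsim10$ Mpc at $p=1$ TeV gives, as an order-of-magnitude estimate for an uncorrelated gas,
\be
f\lesssim10^{-27}\,\frac{l_P}{b},
\ee
where $l_P$ is the Planck length. For $b\sim l_P$ this is seven orders of magnitude below the air-shower limit on $f$. It corresponds to $l_f\gtrsim10^9\,l_P$, to be compared with $1.5\times10^6\,l_P$ in \cite{Q}.

Let us finally state the limits of these results. Secs.~\ref{waves}--\ref{lorentz} are exact in the limit $\delta\to0$, but we have not obtained a rate of convergence. The quartic terms, the fermion results and the numerical bounds rely on (\ref{foldy}) and hold only at first order in the density. In particular, we have no analogue of (\ref{kf}) with fermions as the reference. Defects which are nonorientable or time dependent are not covered by our argument.

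\appendix

\section{Properties of the minimizers}
\label{a1}

By minimality, $e^i$ is orthogonal to every closed stationary one-form with zero mean. Applying this to $e^j-F^*dx^j$ gives $\langle *e^i\wedge F^*dx^j\rangle=\epsilon_{ij}$. By (\ref{mean}), the mean of $*e^i$ is $\epsilon_{ij}{*dx^j}$. The same argument applies to $*u^i$.

Next, let $U_z$ be the ball of arbitrary fixed radius centered at $\vec z$. Let $P_z$ be the orthogonal projection in $L^2$ onto the closure of the smooth closed one-forms with compact support in $F^{-1}U_z$. The form
\be
w=\int d^3z\,P_ze^i
\ee
is closed and stationary. By the Cauchy--Schwarz inequality its norm is at most the volume of $U_0$ times the norm of $e^i$. For any translation-covariant integrable family of three-forms $w_z$, Fubini's theorem gives
\be
\left\langle\int d^3z\,w_z\right\rangle=\int d^3z\ \mathbb{E}\int_\M\varphi(F+\vec z\,)\,w_0=\mathbb{E}\int_\M w_0.
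\ee
Since $P_0e^i$ is closed with compact support and $F^*\eta$ is exact, $\int P_0e^i\wedge F^*\eta=0$ for every constant two-form $\eta$. Thus $\bar w=0$, and
\be
0=\langle w\wedge *e^i\rangle=\mathbb{E}\,\Vert P_0e^i\Vert^2.
\ee
Letting the radius run over the integers, we find that almost surely $*e^i$ integrates to zero against every closed one-form of compact support. By de Rham's theorem \cite{dR}, $*e^i$ is exact.

For $u^i$ we project instead onto the closure of the differentials of functions with compact support in $F^{-1}U_z$. Then $w$ is exact, and the same steps show that $*u^i$ integrates to zero against all such differentials. Hence $*u^i$ is closed.

\section{Decomposition of closed forms}
\label{a2}

We use two standard results \cite{Schwarz}. On a compact manifold with boundary, an exact $L^2$ form $w$ has a unique primitive $v$ of least norm, and $\Vert v\Vert\le C\Vert w\Vert$. On a ball, the map $w\mapsto v$ is compact. The constant scales like a length, so on a defect of $\M_\delta$ it is at most $C\delta R_n$. Below, $C$ depends only on the models, and $k$ is the degree of $w$.

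We first remove $w$ from the cores. Let $\zeta_n$ be a fixed cutoff function on each model, equal to one on the core and for $\vert\vec x\vert\le r_1$, and to zero for $\vert\vec x\vert\ge r_2$.

If $w$ is exact on every $N_n$, let $v_n$ be its least primitive there and set $h_n=d(\zeta_nv_n)$. This case always applies for $k=3$.

Otherwise $w$ is still exact on each shell. For $k=1$ this holds because the shell is simply connected, and for $k=2$ because the flux through $\pa N_n$ vanishes by Stokes' theorem. We then take the least primitive $v_n$ on the shell, and set $h_n=w$ on the core and $h_n=d(\zeta_nv_n)$ on the shell.

In both cases $h=\sum_nh_n$ is closed, stationary and supported in the collapsed regions, and
\be
\Vert v_n\Vert\le C\delta R_n\Vert w\Vert_{L^2(N_n)},\qquad\Vert h_n\Vert\le C\Vert w\Vert_{L^2(N_n)}.\label{loc}
\ee
The mean of $h$ is zero. For $k<3$ the form $F^*\eta$ vanishes on its support, and for $k=3$ we have $\int h_n=0$.

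The form $w'=w-F^*\bar w-h$ is closed and stationary, has zero mean, and vanishes on the cores and for $\vert\vec x\vert<r_1$ in each shell. Extended by zero, it is a closed form on $\mathbb{R}^3$. By (\ref{erg}) it is locally bounded in $L^2$ as $\delta\to0$. We regard $F$ as a map of $\mathbb{R}^3$ to itself, equal to $\vec x_n$ on each inner ball $\vert\vec x\vert<r_1$. For a constant form $\eta=d\theta$ we have $F^*\eta-\eta=d(F^*\theta-\theta)$, and $F^*\theta-\theta$ vanishes near $\pa N_n$ and outside the defects. Hence $w'\wedge(F^*\eta-\eta)$ has zero integral over each replaced ball. For $k=3$ this is trivial. A test function varies by $\mathcal{O}(\delta)$ on such a ball, so
\be
\int_{\mathbb{R}^3}\varphi\,w'\wedge\eta=\int_{\M_\delta}\varphi\,w'\wedge F^*\eta+\mathcal{O}(\delta)\longrightarrow0
\ee
by (\ref{erg}). Thus $w'$ tends weakly to zero in $L^2(U')$, where $U'$ is a ball containing the closure of $U$. By compactness, its least primitive $v'$ on $U'$ tends to zero in norm.

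It remains to carry $v'$ back to $\M_\delta$. It is closed on each inner ball. For $k=1$ it is constant there, and we extend it to the core by that constant. For $k=2,3$ we write $v'=d\mu_n$ on the inner ball, with $\Vert\mu_n\Vert\le C\delta R_n\Vert v'\Vert$, both norms being taken on that ball. We then subtract $d(\zeta_n'\mu_n)$ from $v'$, where $\zeta'_n$ is a cutoff supported in $\vert\vec x\vert<r_1$ and equal to one in a neighborhood of $\vert\vec x\vert\le r_0$. The result extends by zero to the core.

In either case we obtain a form $v$ on $F^{-1}U$ with $dv=w'$ and $\Vert v\Vert\le C\Vert v'\Vert\to0$. This proves (\ref{dec}). If $w$ is exact on every defect, then $h=d\sum_n\zeta_nv_n$. This primitive has norm $\mathcal{O}(\delta)$ over $U$ by (\ref{loc}), so it can be absorbed in $v$.

\section{Useful expansions}
\label{a3}

The power series of the spherical Bessel functions give, up to terms of order $x^7$,
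\bea
&&\frac{j_0'}{y_0'}=\frac{j_1}{y_1}=-\frac{x^3}{3}+\frac{x^5}{5},\qquad
\frac{(xj_1)'}{(xy_1)'}=\frac{2x^3}{3}+\frac{x^5}{5},\\
&&\frac{j_2}{y_2}=-\frac{x^5}{45},\qquad\frac{j_2'}{y_2'}=\frac{2x^5}{135},\qquad
\frac{(xj_2)'}{(xy_2)'}=\frac{x^5}{30}.
\eea
The corresponding ratios with $l\ge3$ are $\mathcal{O}(x^7)$. For the fermion phase shifts (\ref{phasef}) we have
\be
\tan\vartheta_{1/2}=-sx^2+\frac23x^3+\mathcal{O}(x^5),\qquad
\tan\vartheta_{3/2}=\frac s9x^4+\mathcal{O}(x^5),
\ee
and the higher ones are $\mathcal{O}(x^6)$.

\begin{thebibliography}{99}

\bibitem{Wheeler} J.~A.~Wheeler, Ann. Phys. (N.Y.) {\bf 2}, 604 (1957).

\bibitem{Hawking} S.~W.~Hawking, Nucl. Phys. B {\bf 144}, 349 (1978).

\bibitem{BK} S.~Bernadotte and F.~R.~Klinkhamer, Phys. Rev. D {\bf 75}, 024028 (2007), arXiv:hep-ph/0610216.

\bibitem{KS} F.~R.~Klinkhamer and F.~Sorba, ``Comparison of spacetime defects which are homeomorphic but not diffeomorphic,'' arXiv:1404.2901.

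\bibitem{Q} J.~M.~Queiruga, ``Particle propagation on spacetime manifolds with static defects,'' arXiv:1703.03606.

\bibitem{K23} F.~R.~Klinkhamer, ``Vacuum-defect wormholes and a mirror world,'' arXiv:2305.13278, Appendix B.

\bibitem{Pleb} J.~Pleba\'nski, Phys. Rev. {\bf 118}, 1396 (1960).

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals} (Springer, 1994).

\bibitem{NVW} S.~Neukamm, M.~Varga and M.~Waurick, ``Two-scale homogenization of abstract linear time-dependent PDEs,'' arXiv:1905.02945.

\bibitem{Kotani} M.~Kotani and T.~Sunada, Commun. Math. Phys. {\bf 209}, 633 (2000).

\bibitem{KP} E.~Ya.~Khruslov and A.~P.~Pal-Val, Mat. Fiz. Anal. Geom. {\bf 7}, 91 (2000).

\bibitem{HS} Z.~Hashin and S.~Shtrikman, J. Appl. Phys. {\bf 33}, 3125 (1962).

\bibitem{DVJ} D.~J.~Daley and D.~Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol.~II, 2nd ed. (Springer, 2008), Ch.~12.

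\bibitem{DG} M.~Duerinckx and A.~Gloria, ``The Clausius--Mossotti formula,'' arXiv:2211.05379, and references therein.

\bibitem{KM} V.~A.~Kosteleck\'y and M.~Mewes, Phys. Rev. D {\bf 66}, 056005 (2002).

\bibitem{Foldy} L.~L.~Foldy, Phys. Rev. {\bf 67}, 107 (1945); M.~Lax, Rev. Mod. Phys. {\bf 23}, 287 (1951).

\bibitem{Mie} G.~Mie, Ann. Phys. (Leipzig) {\bf 25}, 377 (1908).

\bibitem{DNR} F.~Duenkel, M.~Niechciol and M.~Risse, ``A new bound on Lorentz violation based on the absence of vacuum Cherenkov radiation in ultra-high energy air showers,'' arXiv:2303.05849.

\bibitem{IC} IceCube Collaboration, Science {\bf 378}, 538 (2022).

\bibitem{dR} G.~de Rham, \emph{Differentiable Manifolds} (Springer, 1984).

\bibitem{Schwarz} G.~Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Mathematics 1607 (Springer, 1995).

\end{thebibliography}

\end{document}
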